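\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\fo}{\mathring{f}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Strong Lagrangian solutions of the (relativistic)
Vlasov-Poisson system for unbounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\"orner and Rein constructed solutions of the (relativistic) Vlasov-Poisson
system with a pointwise defined flow for bounded, spherically symmetric data.
They asked whether this is possible for unbounded data, such as perturbed
polytropes with exponent $-1<k<0$. We prove existence, uniqueness, and the
conservation laws for spherically symmetric data under a weak $L^2$ bound; the
solutions are global in the non-relativistic case. This covers all
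rearrangements of polytropes with $k\geq -1/2$ which preserve angular momentum,
and the threshold $-1/2$ is sharp. Without any symmetry, and for every $k>-1$,
we obtain solutions with Lipschitz field on any prescribed time interval if the
polytrope is deformed by a map which is $C^2$-close to the identity. For
homeomorphisms which are only $C^0$-close to the identity this fails for every
$-1<k<0$.
\end{abstract}

\section{Introduction}
In stellar dynamics a galaxy is modeled by a density $f=f(t,x,v)\geq 0$,
$x,v\in\R^3$, which obeys the Vlasov-Poisson system
\begin{align}\label{vlasov}
\partial_t f+\hat v\cdot\partial_x f-F\cdot\partial_v f=0,
\end{align}
\begin{align}\label{field}
F(t,x)=\int\frac{x-y}{|x-y|^3}\,\rho(t,y)\,dy,\qquad
\rho(t,x)=\int f(t,x,v)\,dv .
\end{align}
Here $\hat v=v/\gamma$, where $\gamma=1$ in the non-relativistic and
$\gamma=\sqrt{1+|v|^2}$ in the relativistic case.

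The best known steady states are the polytropes
\begin{align}\label{poly}
f_0=(E_0-E)_+^k,\qquad E=U_0(x)+\left\{
\begin{array}{cl}
\frac12|v|^2&\mbox{non-relativistic case},\\
\sqrt{1+|v|^2}-1&\mbox{relativistic case},
\end{array}\right.
\end{align}
where $k>-1$ and $f_0=0$ for $E\geq E_0$. The induced potential $U_0\in C^2$
is radial and vanishes at infinity, $E_0=U_0(R_0)<0$, and $R_0$ is the radius
of the state; see \cite{RR} for existence. For $k<0$ the function $f_0$ blows
up along the hypersurface $E=E_0$. An exterior force turns $f_0$ into
$f_0\circ\Psi$ with a measure preserving homeomorphism $\Psi$, so a stability
analysis needs solutions for data which are as singular as $f_0$.

K\"orner and Rein \cite{KR} proved that bounded, compactly supported,
spherically symmetric data launch a unique \emph{strong Lagrangian solution}.
Such a solution is constant along a flow which is defined at every point of
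phase space, and it conserves the energy and the Casimir functionals. They left
two problems open: to relax the symmetry, and to admit unbounded data, in
particular perturbed polytropes with $-1<k<0$. In the present paper we answer
the second question as follows. For rearrangements of $f_0$ which preserve
spherical symmetry and angular momentum, with no smallness or regularity
assumed, the answer is positive if and only if $k\geq-1/2$. If $\Psi$ is
$C^2$-close to the identity, it is positive for all $k>-1$, and no symmetry is
needed. For general homeomorphisms it is negative for all $-1<k<0$. The
positive results hold for both systems; the counterexamples are
non-relativistic.

We recall the related literature. Classical solutions go back to Batt
\cite{B}. In the non-relativistic case they are global \cite{LP,Pf}, while in
the relativistic case they can blow up \cite{GS}; see \cite{Rein} for a survey.
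Solutions with a flow defined almost everywhere exist for very rough data
\cite{ACF,BBC}, but that theory does not give uniqueness. Uniqueness holds if
$\rho$ is bounded \cite{Lo,Ro}, or if its $L^p$ norms grow slowly as
$p\to\infty$ \cite{CISS,HM,Mi}. A bounded density also gives a log-Lipschitz
field and hence a pointwise flow, so for bounded data the symmetry in \cite{KR}
serves mainly to make the field Lipschitz. Huang, Wu, and Xiong \cite{HWX}
showed that uniqueness can fail for bounded data with unbounded support. Local
well-posedness for certain unbounded data is due to Jeong and Tae \cite{JT},
who assume $H^s$ regularity with $s>5/4$ (see also \cite{Tae}), and to Nguyen
\cite{Ng}, who assumes H\"older continuity in $v$. A polytrope with $k<0$ has
neither property. In Theorem~\ref{sym} below the data have no regularity at
all, and $\rho$ need not even be in $L^2$.

For that theorem we estimate $\partial_xF$ only after integration along a
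characteristic, as Pfaffelmoser \cite{Pf} did for $F$ itself. The key point is
that two spherical shells cross only a bounded number of times in a short time
interval, which follows from an inequality of Lyapunov type. The comparison of
enclosed masses is adapted from \cite{KR}, and the global bound on the
velocities is due to Horst \cite{Ho}. In the counterexamples a sequence of thin
streams amplifies a displacement from one scale to the next. An amplification
by beams also drives the different construction in \cite{HWX}.

Section~\ref{results} contains the statements and Section~\ref{proofs} the
proofs.

\section{Main results}\label{results}
We write $z=(x,v)$. A \emph{state} is a non-negative, integrable Borel function
on $\R^6$ with compact support. It is \emph{spherically symmetric} if it is
invariant under $(x,v)\mapsto(Ax,Av)$, $A\in\mathrm{SO}(3)$.

\begin{definition}\label{def}
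A Borel function $f\colon[0,T[\times\R^6\to[0,\infty[$ is a
\emph{strong Lagrangian solution} iff:
\begin{itemize}
\item[(i)] The integral for $F$ in \eqref{field} converges absolutely for all
$(t,x)$, and $F$ is continuous, and bounded on $[0,T']\times\R^3$ for $T'<T$.
\item[(ii)] For every $(t,z)$ the characteristic system
\begin{align}\label{chars}
\dot x=\hat v,\qquad \dot v=-F(s,x)
\end{align}
has exactly one solution $s\mapsto Z(s,t,z)=(X,V)(s,t,z)$ with $Z(t,t,z)=z$.
The maps $Z(s,t,\cdot)$ are measure preserving homeomorphisms, and $f$ is
constant along the characteristics.
\end{itemize}
The solution has a \emph{Lipschitz field} if $F$ is Lipschitz in $x$, locally
uniformly in $t$.
\end{definition}

In \cite{KR} the Lipschitz field is part of the definition, and the relaxation
to properties of the flow is suggested there. It cannot be avoided for general
rearrangements, since a Lipschitz field forces $\rho$ to be bounded. By a
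\emph{weak solution} we mean a weakly continuous curve of states, with support
bounded locally uniformly in $t$ and $Ff\in L^1_{\mathrm{loc}}$, which solves
\eqref{vlasov}, \eqref{field} in the sense of distributions. The energy is
\[
\int\frac{|v|^2}{2}f\,dz-\frac1{8\pi}\int|F|^2dx
\quad\mbox{or}\quad
\int\gamma f\,dz-\frac1{8\pi}\int|F|^2dx ,
\]
and the Casimir functionals are the integrals $\int\Phi(f)\,dz$, $\Phi(0)=0$,
whenever they exist.

Let $L:=|x\times v|^2$. For a state $g$ and $\lambda>0$ we define
\[
D_g(\lambda):=\sup_{\ell>0}\frac1\ell\,\vol\{g>\lambda,\ L\leq\ell\},\qquad
N(g):=\int_0^\infty\sqrt{D_g(\lambda)}\,d\lambda .
\]

\begin{theorem}\label{sym}
Let $\fo$ be a spherically symmetric state with
\begin{align}\label{H}
\sup_{\lambda>0}\lambda^2D_{\fo}(\lambda)<\infty .
\end{align}
Then the (relativistic) Vlasov-Poisson system has a spherically symmetric,
strong Lagrangian solution $f$ with $f(0)=\fo$ on a maximal interval $[0,T[$,
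and the following holds:
\begin{itemize}
\item[(a)] Every spherically symmetric weak solution with data $\fo$ equals $f$
almost everywhere, as long as both exist.
\item[(b)] If $|v|$ is bounded on the support of $f$, then $T=\infty$. In the
non-relativistic case this is always so.
\item[(c)] The energy and the Casimir functionals are conserved.
\item[(d)] The maps $Z(s,t,\cdot)$ are locally H\"older continuous with every
exponent less than $1$. They are Lipschitz if $N(\fo)<\infty$.
\end{itemize}
\end{theorem}

We call a spherically symmetric state $\fo$ an \emph{$L$-rearrangement} of
$f_0$ if
\[
\vol\{\fo>\lambda,\ L\leq\ell\}=\vol\{f_0>\lambda,\ L\leq\ell\},
\qquad \lambda,\ell>0 .
\]
Every perturbation caused by a spherically symmetric force is of this kind. For
$k<0$ we have $D_{f_0}(\lambda)\leq C\lambda^{1/k}$, cf.\ \eqref{Dpoly}. Hence
Theorem~\ref{sym} applies to all $L$-rearrangements if $k\geq-1/2$, with a
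Lipschitz flow if $k>-1/2$. The next result needs no symmetry and covers the
whole range of exponents.

\begin{theorem}\label{nonsym}
Let $f_0$ be a polytrope of the (relativistic) system with $k>-1$, and let
$T>0$. There exists $\epsilon>0$ such that for every $\Psi\colon\R^6\to\R^6$
with $\|\Psi-\mathrm{id}\|_{C^2}\leq\epsilon$ there is a unique strong
Lagrangian solution with Lipschitz field on $[0,T[$ with $f(0)=f_0\circ\Psi$.
It conserves the energy and the Casimir functionals.
\end{theorem}

The last result shows the limits of these two theorems.

\begin{theorem}\label{counter}
Let $f_0$ be a non-relativistic polytrope with $-1<k<0$, and let $\epsilon>0$.
For each of the following data $\fo$ there is no spherically symmetric, strong
Lagrangian solution on any interval $[0,T[$:
\begin{itemize}
\item[(a)] $\fo=f_0\circ\Psi$ for a suitable measure preserving homeomorphism
$\Psi$ which commutes with rotations and satisfies
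$\|\Psi-\mathrm{id}\|_\infty<\epsilon$.
\item[(b)] If $k<-1/2$, a suitable $L$-rearrangement $\fo$ of $f_0$ with
$\|\fo-f_0\|_1<\epsilon$.
\end{itemize}
\end{theorem}

A unique solution would inherit the symmetry of its data. So for these data
existence or uniqueness fails also if non-symmetric solutions are admitted. By
(b) the exponent $2$ in \eqref{H} cannot be lowered, and by (a) no condition
$\fo\in L^p$ with $p<\infty$ can replace \eqref{H}.

\section{Proofs}\label{proofs}
Sections~\ref{sflow}--\ref{scons} contain the proof of Theorem~\ref{sym}. We
use the theorem of \cite{KR}: a bounded, spherically symmetric state launches a
spherically symmetric, strong Lagrangian solution with Lipschitz field, which
conserves the energy and exists as long as $|v|$ stays bounded on its support.

\subsection{The characteristic flow for bounded data}\label{sflow}
Spherically symmetric functions depend only on $r=|x|$, $w=x\cdot v/r$, and
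$L$. In these variables $dv=\pi r^{-2}dw\,dL$, $dz=4\pi^2dr\,dw\,dL$, and
$F=m(t,r)\,x/r^3$, where $m(t,r)$ is the mass in the ball $B_r$. Since $L$ is
constant along characteristics, $D_{f(t)}=D_{\fo}$. If $|v|\leq P$ on the
support, then the particles in $B_r$ have $L\leq P^2r^2$, and hence
\begin{align}\label{Fbound}
|F(t,x)|\leq{\mathcal A}P^2,\qquad
{\mathcal A}:=\int_0^\infty D_{\fo}(\lambda)\,d\lambda .
\end{align}
For fixed $x$ and $p=|v|$ the fraction of directions of $v$ with $L\leq\ell$
is at most $\ell/(rp)^2$. Since $E_0$ is a regular value of $(r,p)\mapsto E$, a
polytrope with $k<0$ satisfies
\begin{align}\label{Dpoly}
D_{f_0}(\lambda)\leq16\pi^2\,\big|\{(r,p)\mid 0<E_0-E<\lambda^{1/k}\}\big|
\leq C\lambda^{1/k}.
\end{align}

Now let $f$ be the solution for bounded data on an interval $[0,T]$, and let
$P\geq1$ be such that
\begin{align}\label{P}
|x|,|v|\leq P\ \mbox{where}\ f>0,\qquad |F|\leq P .
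\end{align}
In this section constants depend only on $P$. For $\ell,\delta>0$ and bounded
Borel functions $g=g(s,r)\geq0$ we put
\[
\sigma_\ell(s,r):=\frac1\ell\int_0^\ell\!\!\int f(s,r,w,L)\,dw\,dL,\qquad
A_\delta g(s,r):=\frac1\delta\int_{(r-\delta)_+}^{r+\delta}g(s,r')\,dr',
\]
\[
\|g\|_{p,I}:=\sup\|g(\cdot,|X(\cdot)|)\|_{L^p(I)},
\]
where the supremum extends over all characteristics with $L>0$.

\begin{lemma}\label{flow}
There are $c_0,C>0$ such that for $N\geq\max\{1,N(\fo)\}$ and every interval
$I=[t_0,t_1]\subset[0,T]$ with $t_1-t_0\leq\tau\leq c_0N^{-2/3}$ the following
holds:
\begin{itemize}
\item[(a)] For $s,t\in I$ the map $Z(s,t,\cdot)$ has Lipschitz constant at
most $3$ with respect to the norm $|z|_\tau:=|x|+\tau|v|$.
\item[(b)] $\|A_\delta\sigma_\ell\|_{2,I}\leq CN$ for all $\delta,\ell>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\Theta:=4\pi\rho+2m/r^3$ is bounded, and
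$|\partial_xF|\leq\Theta$ almost everywhere. We take $c_0\leq1/P$, fix a small
absolute constant $\epsilon_0\leq1/20$, and assume that
\begin{align}\label{boot}
\tau\|\Theta\|_{1,I}\leq\epsilon_0 .
\end{align}
We deduce (a), (b), and \eqref{boot} with $\epsilon_0/2$. This suffices, since
the left hand side of \eqref{boot} is continuous in $t_1$ and vanishes for
$t_1=t_0$.

\smallskip\noindent
{\em Step 1: Lipschitz bounds and averages.}
The flow is Lipschitz and measure preserving. Hence for almost every $z$ its
derivative solves the variational equation, so that
$|\dot\xi|\leq|\zeta|$ and $|\dot\zeta|\leq\Theta|\xi|$ for the variations
$\xi$ of $X$ and $\zeta$ of $V$. By Gronwall's lemma $|\xi|+\tau|\zeta|$ grows
at most by the factor $e^{1+\epsilon_0}\leq3$, which is (a). If $\zeta(t)=0$,
then $|\xi(s)-\xi(t)|\leq3\epsilon_0|\xi(t)|$. So for every $v$ the map
$x\mapsto X(s,t,x,v)-x$ has Lipschitz constant at most $1/2$. By a change of
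variables,
\[
\int_{B_\delta(X(s,t_0,x,v))}g(s,|y|)\,dy
\leq C\int_{B_{2\delta}(x)}g(s,|X(s,t_0,y,v)|)\,dy .
\]
By Minkowski's inequality the mean of $g$ over $B_\delta(X(s))$ has $L^p(I)$
norm at most $C\|g\|_{p,I}$ if $v\neq0$. By continuity the same is true for
the characteristic $X\equiv0$.

If $|X|\geq2\delta$, every sphere with radius in $[|X|-\delta,|X|+\delta]$
meets $B_{2\delta}(X)$ in an area of at least $\pi\delta^2$. Thus
$A_\delta g(s,|X|)$ is at most $C$ times the mean of $g$ over $B_{2\delta}(X)$.
If $|X|\leq2\delta$, it is at most $C\sum_{j\geq0}2^{-j}g_j$, where $g_j$ is
the mean of $g$ over the ball of radius $3\delta2^{-j}$ about $0$. Hence, with
an absolute constant,
\begin{align}\label{thick}
\|A_\delta g\|_{p,I}\leq C\|g\|_{p,I},\qquad p=1,2 .
\end{align}

\noindent
{\em Step 2: Characteristics are almost straight.}
Consider a characteristic with $L>0$, and let $R=|X|$ attain its minimum over
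$I$ at $s_0$. Then $X=y_1X(s_0)+y_2\hat V(s_0)$, where the $y_i$ solve
$\frac{d}{ds}(\gamma\dot y)=-mR^{-3}y$ with data $(y,\dot y)=(1,0)$ and $(0,1)$
at $s_0$. Since $\tau P\leq1$, we have $\gamma(s)/\gamma(s_0)\in[1/2,2]$, and
\eqref{boot} gives $y_1,\dot y_2\in[1/3,3]$. Moreover,
$(s-s_0)X(s_0)\cdot V(s_0)\geq0$ on $I$. Therefore
\begin{align}\label{straight}
\frac16\leq\frac{R(s)}{R(s_0)+|\hat V(s_0)|\,|s-s_0|}\leq3 ,\qquad
\int_I|s-s_0|\frac{L}{R^4}\,ds\leq C\gamma(s_0)^2 ;
\end{align}
the second estimate follows from the first and $L\leq R(s_0)^2|V(s_0)|^2$.

\smallskip\noindent
{\em Step 3: Counting crossings.}
Take two characteristics with $0<L\leq\tilde L$ such that $f>0$ along one of
them, and let $\xi:=\tilde R-R$. We claim that $\xi$ has at most $C$ simple
zeros in $I$.

Put $\chi=\dot R$ in the non-relativistic and $\chi=\mathrm{artanh}\,\dot R$ in
the relativistic case. From $\dot w=L/(\gamma R^3)-m/R^2$ we get, respectively,
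\[
\dot\chi=\frac L{R^3}-\frac m{R^2},\qquad
\dot\chi=\frac{L}{R(R^2+L)}-\frac{m}{R\sqrt{R^2+L}\,\cosh\chi}.
\]
In both cases the right hand side increases with $L$, and the $R$-derivative of
its first term is at least $-3L/R^4$. Let $]s_1,s_2[$ be a component of
$\{\xi>0\}$ with $\xi(s_1)=\xi(s_2)=0$ which does not contain $s_0$; this
excludes at most three components. Let $\delta=\xi(s_*)$ be the maximum of
$\xi$ on it, and $\omega:=\tilde\chi-\chi$. On this interval
\[
\dot\omega\geq-\frac{3L}{R^4}\xi-\frac{m(s,\tilde R)-m(s,R)}{\tilde R^2}-P|\omega|
\geq-\delta Q-P|\omega|,\quad Q:=\frac{3L}{R^4}+A_\delta\Theta(s,R).
\]
Assume that $s_0\leq s_1$; the other case follows by reversing time. Since
$\omega(s_*)=0$, we obtain $\dot\xi(s)\leq\omega_+(s)\leq e\,\delta\int_s^{s_*}Q$
for $s\in[s_1,s_*]$. We integrate over this interval, divide by $\delta$, and
use \eqref{boot} and \eqref{thick}:
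\[
1\leq e\int_{s_1}^{s_*}(s-s_1)\,Q\,ds
\leq3e\int_{s_1}^{s_2}|s-s_0|\frac L{R^4}\,ds+C\epsilon_0 .
\]
We choose $\epsilon_0$ so that the last term is at most $1/2$. By
\eqref{straight} there are at most $C\gamma(s_0)^2$ components, and each simple
zero in the interior of $I$ is an endpoint of one of them.

This proves the claim, unless we are in the relativistic case and $|V(s_0)|$
exceeds a large constant. Then $f>0$ along the other characteristic. At a zero
of $\xi$ we have $L/R^2\leq\tilde L/\tilde R^2\leq P^2$, and so
\[
\dot R^2\geq\frac{|V|^2-P^2}{1+|V|^2}>\frac{P^2}{1+P^2}\geq\dot{\tilde R}^2 .
\]
Thus every zero is simple, and there $\dot\xi$ has the sign of $-X\cdot V$.
Since $\frac d{ds}X\cdot V=|V|^2/\gamma-m/R\geq|V|^2/\gamma-P^2>0$, there are
at most two zeros.

\smallskip\noindent
{\em Step 4: The flux through a moving shell.}
Fix a characteristic with $L>0$ and radius $R(s)$. From now on $L$ denotes an
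independent variable. Let $\Lambda(s,w,L)$ be the coordinates at time $t_0$ of
the characteristic which has the coordinates $(R(s),w,L)$ at time $s$. The map
$\Lambda$ is locally Lipschitz for $L>0$, and
\[
|\det\partial\Lambda|=|u-\dot R(s)|,\qquad u:=w/\gamma .
\]
For a field which is smooth in $x$ this holds because the flow preserves
$dr\,dw$ for fixed $L$. In general it follows by mollifying $F$, since
Jacobians are weakly continuous under uniformly Lipschitz approximation.

Let $S=S(s,L):=\{w\mid f(s,R(s),w,L)>\lambda\}$. By the area formula and
Step~3,
\[
\int_I\int_0^\ell\int_S|u-\dot R|\,dw\,dL\,ds
\leq C\,\vol\{f(t_0)>\lambda,\ L\leq\ell\}\leq C\ell D_{\fo}(\lambda).
\]
The set $S$ lies in the interval where $|v|\leq P$, and there
$\partial_wu\geq1/C$. Hence $|S|^2\leq C\int_S|u-\dot R|\,dw$. By the
Cauchy-Schwarz inequality, $\ell^{-1}\int_0^\ell|S|\,dL$ has $L^2(I)$ norm at
most $C\sqrt{D_{\fo}(\lambda)}$. Integration in $\lambda$ gives
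$\|\sigma_\ell\|_{2,I}\leq CN$, and (b) follows by \eqref{thick}.

\smallskip\noindent
{\em Step 5: Conclusion.}
For a characteristic as in Step~2 and $j\geq0$ let
\[
J_j:=\{s\in I\mid2^{-j-1}\tau<|s-s_0|\leq2^{-j}\tau\},\qquad
r_j:=R(s_0)+2^{-j}\tau|\hat V(s_0)| .
\]
On $J_j$ we have $r_j/12\leq R\leq3r_j$. If $\ell=9P^2r_j^2$, then
$\rho=\pi\ell r^{-2}\sigma_\ell$ for $r\leq3r_j$. Therefore
$\Theta(s,R)\leq C(\sigma_\ell+A_{3r_j}\sigma_\ell)(s,R)$ on $J_j$, and Step~4
yields
\[
\tau\int_I\Theta(s,R)\,ds\leq C\tau N\sum_j|J_j|^{1/2}\leq CN\tau^{3/2}
\leq\epsilon_0/2,
\]
provided $c_0$ is small.
\end{proof}

\subsection{Local existence}\label{sloc}
Let $\fo$ satisfy \eqref{H}, and let $f_n$ be the solution with data
$\fo_n:=\min\{\fo,2^n\}$, $n\geq1$. We denote its field, flow, and mass
function by $F_n,Z_n,m_n$, and $\sigma_\ell$ refers to $f_n$. Let
$|v|\leq\mathring P$ on the support of $\fo$. Since $D_{\fo}$ is bounded,
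${\mathcal A}<\infty$. By \eqref{Fbound} all $f_n$ exist on
$[0,(2{\mathcal A}\mathring P)^{-1}]$, with $|v|\leq2\mathring P$ on their
supports. So \eqref{P} holds with a common $P$. Constants may now depend on $P$
and on the supremum in \eqref{H}. From \eqref{H} we get
\begin{align}\label{trunc}
N(\fo_n)\leq Cn,\qquad\int_{L\leq\ell}(\fo-\fo_n)\,dz\leq C2^{-n}\ell,
\end{align}
\begin{align}\label{holder}
\delta A_\delta\sigma_\ell\leq C\int_0^\infty\min\{\delta,\lambda^{-2}\}\,d\lambda
\leq C\sqrt\delta,\qquad|F_n(t,x)|\leq C\sqrt{|x|}.
\end{align}

Let $\tilde f$ be a spherically symmetric weak solution with field $\tilde F$.
By the superposition principle \cite[Section~3]{AC} there is a measure $\Pi$ on
absolutely continuous solutions $\tilde Z$ of the corresponding characteristic
system whose image under $\tilde Z\mapsto\tilde Z(t)$ is $\tilde f(t)\,dz$ for
every $t$. Along these curves $L$ is constant. In particular, \eqref{Fbound}
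holds for $\tilde F$ if $\tilde f(0)\leq\fo$.

\begin{lemma}\label{compare}
There is a constant $T_1\in]0,1]$ with the following property. Let
$\fo_n\leq\tilde f(0)\leq\fo$, and let $f_n$ and $\tilde f$ satisfy \eqref{P}
on $[0,T]$, $T\leq T_1$. Then on this interval
\[
|\tilde Z(t)-Z_n(t,0,\tilde Z(0))|\leq C2^{-n/2}
\]
for $\Pi$-almost every curve with $L\geq8^{-n}$, and
\[
|\tilde F-F_n|(t,x)\leq C\big(2^{-n/4}+8^{-n}|x|^{-2}\big).
\]
\end{lemma}

\begin{proof}
Let $\tau=c/n$ with a small constant $c$, so that Lemma~\ref{flow} applies to
$f_n$ with $N=Cn$. Write $Z(s)=Z_n(s,0,\tilde Z(0))$. Let $\Delta(t)$ be the
essential supremum of $\sup_{s\leq t}|\tilde Z(s)-Z(s)|_\tau$ over the curves
with $L\geq8^{-n}$.

Let $\Pi'\leq\Pi$ be obtained by weighting $\Pi$ with
$(\fo_n/\tilde f(0))(\tilde Z(0))$. Then
\[
\tilde m(s,r)=\Pi\{|\tilde X(s)|\leq r\},\qquad m_n(s,r)=\Pi'\{|X(s)|\leq r\},
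\]
and only curves with $L\leq P^2r^2$ contribute. By \eqref{trunc} the
contribution of $\Pi-\Pi'$ is at most $C2^{-n}r^2$. That of the curves with
$L<8^{-n}$ is at most ${\mathcal A}8^{-n}$. Any other curve contributes to the
difference only if $||X(s)|-r|\leq\Delta(s)$. Let $\ell(r)$ be the least power
of $2$ which is at least $P^2r^2$. Then for $\delta>\Delta(s)$ and $r=|x|$,
\begin{align}\label{DF}
|\tilde F-F_n|(s,x)\leq C\big(\delta A_\delta\sigma_{\ell(r)}(s,r)+2^{-n}
+8^{-n}r^{-2}\big).
\end{align}

We integrate \eqref{DF} along a curve with $L\geq8^{-n}$ over $I=[t_0,t_1]$,
where $t_1-t_0\leq\tau$ and $\delta>\Delta(t_1)$. Since
$8^{-n/2}/P\leq\tilde R\leq P$, the function $\ell(\tilde R(s))$ takes at most
$Cn$ values. Moreover,
$A_\delta\sigma_\ell(s,\tilde R)\leq2A_{2\delta}\sigma_\ell(s,R)$. So by
Lemma~\ref{flow}~(b) the first term has $L^2(I)$ norm at most $C\delta n^{3/2}$.
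The equation for $\dot w$ shows that $\int_IL\tilde R^{-3}ds\leq C$, whence
$\int_I\tilde R^{-2}ds\leq CL^{-2/3}\leq C4^n$. Altogether,
\[
\int_I|\tilde F-F_n|(s,\tilde X(s))\,ds
\leq C\big(n^{3/2}\tau^{1/2}\Delta(t_1)+2^{-n}\big).
\]
By Lemma~\ref{flow}~(a) the curve $s\mapsto Z_n(t,s,\tilde Z(s))$ has speed at
most $3\tau|\tilde F-F_n|(s,\tilde X(s))$ in the norm $|\cdot|_\tau$. It
follows that
\[
\Delta(t_1)\leq3\Delta(t_0)+Cc^{3/2}\Delta(t_1)+C\tau2^{-n}.
\]
For $c$ small we absorb the middle term and iterate, starting from
$\Delta(0)=0$. This gives $\Delta(t)\leq C\tau2^{-n}6^{nt/c}\leq C\tau2^{-n/2}$
if $6^{T_1/c}\leq\sqrt2$. The first assertion follows, and the second one
follows from \eqref{DF} and \eqref{holder}.
\end{proof}

We apply the lemma to $\tilde f=f_{n'}$, $n'\geq n$, and use \eqref{holder} for
$|x|\leq2^{-n}$. On an interval $[0,T]$ independent of $n$ the fields then
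converge to a bounded, continuous field $F$, with
$\|F-F_n\|_\infty\leq C2^{-n/4}$. By Lemma~\ref{flow}~(a) the Lipschitz
constants of the maps $Z_n(s,t,\cdot)$ are bounded by
\[
K_n:=C\exp\big(CN(\fo_n)^{2/3}\big)\leq C\exp(Cn^{2/3}).
\]
By Peano's theorem $F$ has characteristics through every point. As at the end
of the last proof, each of them satisfies
\begin{align}\label{Zconv}
|Z(s)-Z_n(s,t,Z(t))|\leq CK_n2^{-n/4}\to0 .
\end{align}
Hence characteristics are unique, $Z_n\to Z$ uniformly, and the maps
$Z(s,t,\cdot)$ are measure preserving homeomorphisms. Also,
\[
|Z(s,t,z)-Z(s,t,z')|\leq CK_n\big(|z-z'|+2^{-n/4}\big)
\]
for all $n$, which gives part (d) of Theorem~\ref{sym}.

Let $f(t,z):=\fo(Z(0,t,z))$. Then $f_n(t)\to f(t)$ in $L^1$, so that
$F=m\,x/r^3$ with the mass function $m$ of $f$. By \eqref{holder}, $m$ is
H\"older continuous in $r$ and $m\leq Cr^{5/2}$. The spherical mean of
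$|x-\cdot|^{-2}$ has only a logarithmic singularity if $x\neq0$. So the
integral in \eqref{field} converges absolutely for every $x$, and it equals
$F$. Thus $f$ is a strong Lagrangian solution.

\subsection{Uniqueness}
Let $\tilde f$ be a spherically symmetric weak solution with data $\fo$, and
choose $P$ so that \eqref{P} holds for $\tilde f$ and all $f_n$ on a short
interval. The curves with $L<8^{-n}$ have mass at most ${\mathcal A}8^{-n}$. By
Lemma~\ref{compare} and \eqref{Zconv}, $\tilde f(t)=f(t)$ for small $t$. Since
$f(t)$ again satisfies \eqref{H}, the argument can be repeated from any time up
to which the solutions agree. Weak continuity in $t$ now gives part (a).

\subsection{Continuation and global existence}
The existence time in Section~\ref{sloc} depends only on the conserved function
$D_{\fo}$ and on a bound for the support. Hence the solution extends as long as
$|v|$ is bounded on its support.

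In the non-relativistic case we follow Horst \cite{Ho}. Let $M$ be the total
mass and $P(t)$ the supremum of $|v|$ on the support up to time $t$. By
\eqref{Fbound} each component of a characteristic satisfies
$|\ddot X_i|\leq g(X_i)$ on $[0,t]$, where
$g(y):=\min\{My^{-2},{\mathcal A}P(t)^2\}$. On an interval on which $\dot X_i$
does not vanish, $\dot X_i^2$ changes by at most
$2\|g\|_1=8\sqrt{M{\mathcal A}}\,P(t)$. Therefore
$P(t)^2\leq\mathring P^2+24\sqrt{M{\mathcal A}}\,P(t)$, and part (b) is proven.

\subsection{Conservation laws}\label{scons}
The Casimir functionals are conserved because the flow preserves measure. The
energy of $f_n$ is conserved, and it converges to that of $f$. Indeed,
$f_n(t)\to f(t)$ in $L^1$ with uniformly bounded supports, $F_n\to F$
uniformly, and $|F_n|\leq M/|x|^2$. This completes the proof of
Theorem~\ref{sym}.

\subsection{Data without symmetry}
In this section we prove Theorem~\ref{nonsym}. We begin with a well-known type
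of stability estimate, cf.\ \cite{Lo,Ro}.

\begin{lemma}\label{stab}
Let $f,\tilde f$ be strong Lagrangian solutions on $[0,T]$ whose masses and
spatial densities are bounded by $C_0$. Then
$\|F-\tilde F\|_\infty\leq\omega(\|f(0)-\tilde f(0)\|_1)$, where $\omega$
depends only on $C_0$ and $T$, and $\omega(0)=\omega(0+)=0$.
\end{lemma}

\begin{proof}
Let $\delta(t)=\sup_z|Z-\tilde Z|(t,0,z)$ and $d=\|f(0)-\tilde f(0)\|_1$. We
split both data into their minimum and a remainder. The remainders generate
fields of size at most $Cd^{1/3}$. In the field generated by the minimum, the
particles with $|x-X|\leq2\delta$ contribute at most $C\delta$ to either
solution. For the other particles the two kernels differ by at most
$C\delta|x-X|^{-3}$. Hence
\[
\|F(t)-\tilde F(t)\|_\infty\leq C\delta\big(1+\ln_+(1/\delta)\big)+Cd^{1/3}.
\]
The field $F$ has the same log-Lipschitz modulus. So $\delta(t)$ is bounded by
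the time integral of the right hand side, and Osgood's lemma applies.
\end{proof}

Since $4\pi\rho=\mathrm{div}\,F$, the lemma gives uniqueness in
Theorem~\ref{nonsym}.

For existence let $\psi_0:=E_0-E$ and $F_0:=\partial_xU_0$. The set
$K:=\{\psi_0\geq-c\}$ is compact, and its fibers over $x$ are balls. Here $c>0$
is small, and $0<\eta\ll c$; both depend only on $f_0$. Let ${\mathcal N}$ be
the set of $\psi\in C^2(\R^6)$ with
\[
\|\psi-\psi_0\|_{C^2(K)}\leq\eta,\qquad\psi<0\ \mbox{outside}\ K .
\]
Such a function is uniformly concave in $v$ on $K$. Since
$\partial_z\psi_0\neq0$ where $\psi_0=0$, it also satisfies
\begin{align}\label{layer}
\vol\{0\leq\psi\leq a\}\leq Ca,\qquad a>0 .
\end{align}
Let $h(x)$ be the maximum of $-c/4$ and the values $\psi(x,v)$, $(x,v)\in K$.
Where $h>-c/4$, the maximum is attained at a unique interior point $v^*(x)$,
and $v^*=O(\eta)$. The function $h$ is Lipschitz, uniformly in
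$\psi\in{\mathcal N}$.

Put $\alpha:=\min\{1+k,1/4\}$ and $\beta:=\alpha+1/2$. Let
$\phi_n(y):=\zeta(ny)y^k$, where $\zeta$ is a smooth cut-off function with
$\zeta=0$ on $]-\infty,1]$ and $\zeta=1$ on $[2,\infty[$. For bounded $y>0$ and
uniformly in $n$,
\begin{align}\label{phi}
|\phi_n^{(i)}(y)|\leq Cy^{\alpha-1-i},\qquad i=0,1,2 .
\end{align}

\begin{lemma}\label{dens}
Let $\psi\in{\mathcal N}$, and let $F$ be the field of $\phi_n(\psi)$. Then,
uniformly in $\psi$ and $n$,
\[
\|F\|_{C^{1,\beta}}\leq C,\qquad|\partial_x^2F|\leq C|h|^{\beta-1},
\]
and $F$ is bounded in $C^{2,\alpha}$ on $\{|h|>a\}$ for every $a>0$. The same
holds for $\psi_0$ and $F_0$.
\end{lemma}

\begin{proof}
Let $d:=h(x_0)>0$. We rescale:
\[
\bar\psi(y,u):=d^{-1}\psi\big(x_0+dy,v^*(x_0)+\sqrt d\,u\big),\qquad
\bar\phi(s):=d^{1-\alpha}\phi_n(ds).
\]
Then $\rho(x_0+dy)=d^\beta\int\bar\phi(\bar\psi(y,u))\,du$, and $\bar\phi$
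satisfies \eqref{phi}. For $|y|\leq c_1$, with $c_1$ small, we have
$\bar\psi(y,0)\geq3/4$. By uniform concavity, $u$ and the derivatives of
$\bar\psi$ up to order two are bounded on $\{\bar\psi\geq0\}$.

We split $\bar\phi$ into a part $\phi^*$ supported in $[0,1/2]$ and a part
which is bounded in $C^2$. The contribution of the latter to the integral is
bounded in $C^2$. For $s\in[0,1/2]$ and $\omega\in S^2$ the equation
$\bar\psi(y,\varrho\omega)=s$ has a unique solution $\varrho\in]0,C]$, and by
concavity $\partial_\varrho\bar\psi\leq-1/(4\varrho)$ there. Hence
$W(y,s):=\vol\{\bar\psi(y,\cdot)>s\}$ is bounded in $C^2$. The contribution of
$\phi^*$ is $-\int\phi^*\partial_sW\,ds$, which is bounded in $C^1$. The
difference of its gradients at $y$ and $y'$ is $-\int\phi^*g'\,ds$, where
$g(s):=\partial_yW(y,s)-\partial_yW(y',s)$. Since $|g|\leq C|y-y'|$ and
$|g'|\leq C$, an integration by parts gives
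\[
\Big|\int\phi^*g'\,ds\Big|\leq C\int_0^{1/2}s^{\alpha-2}\min\{s,|y-y'|\}\,ds
\leq C|y-y'|^\alpha .
\]
Thus $\|\rho(x_0+d\,\cdot)\|_{C^{1,\alpha}(B_{c_1})}\leq Cd^\beta$ with
$d=|h(x_0)|$. For $h(x_0)<0$ this is trivial, since $\rho=0$ where $h\leq0$.

As $h$ is Lipschitz, it follows that $\|\rho\|_{C^\beta}\leq C$, and so
$\|F\|_{C^{1,\beta}}\leq C$. We apply the interior Schauder estimate for
$\Delta F=4\pi\partial_x\rho$ on $B_{c_1d}(x_0)$ to $F$ minus its first order
Taylor polynomial. On the ball of half that radius it gives
$|\partial_x^2F|\leq Cd^{\beta-1}$ and
$[\partial_x^2F]_\alpha\leq Cd^{\beta-1-\alpha}$. Only \eqref{phi} was used, so
the argument also applies to $f_0$.
\end{proof}

Smooth, compactly supported data launch a smooth solution, which exists as long
as $|v|$ is bounded on its support \cite{B,GS,Rein}. Let $B$ be a ball which
contains $K$ in its interior.

\begin{lemma}\label{persist}
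Given $T>0$, let $n$ be large, and let $\mathring\psi\in{\mathcal N}$ be smooth
and close to $\psi_0$ in $C^2(B)$. Then the solution with data
$\phi_n(\mathring\psi)$ exists on $[0,T]$, and
$\psi(t):=\mathring\psi(Z(0,t,\cdot))\in{\mathcal N}$ on this interval.
\end{lemma}

\begin{proof}
As long as $\|\psi(t)-\psi_0\|_{C^2(K)}\leq\eta$, we have $\psi(t)<0$ on
$\partial K$. So no characteristic with $\psi\geq0$ leaves $K$, we have
$\psi(t)\in{\mathcal N}$, and the solution continues. If the lemma is false,
there are $n_i\to\infty$, $\mathring\psi_i\to\psi_0$ in $C^2(B)$, and first
times $t_i\leq T$ with
\begin{align}\label{exit}
\|\psi_i(t_i)-\psi_0\|_{C^2(K)}=\eta .
\end{align}
We may assume that $t_i$ converges.

By \eqref{layer} the data converge to $f_0$ in $L^1$. By Lemmas~\ref{stab} and
\ref{dens} and interpolation, $F_i(t)\to F_0$ in $C^1$, uniformly for
$t\leq t_i$. Hence $Z_i-Z_0\to0$ in $C^1_{\mathrm{loc}}$, where $Z_0$ is the
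flow of $F_0$. Also $\psi_i(t)\to\psi_0$ in $C^1(K)$, and $h_i(t)\to h_0$
uniformly, where $h_0=\max\{E_0-U_0,-c/4\}$. By Lemma~\ref{dens} again,
\begin{align}\label{away}
\partial_x^2F_i(t)\to\partial_x^2F_0\quad\mbox{uniformly on}\ \{|h_0|\geq a\}
\ \mbox{for every}\ a>0 .
\end{align}

We now estimate the time spent near $h_i=0$. Let $i$ be large, $z\in K$,
$(X,V)=Z_i(\cdot,t_i,z)$, and $H(s):=h_i(s,X(s))$. Since $Z_0$ preserves
$\psi_0$, we have $\psi_0(X,V)\geq-2c$. So where $|H|\leq c/8$, it follows that
$|V|=O(\sqrt c)$ and $|X|=R_0+O(c)$. The function
\[
\partial_t\psi_i=-\hat v\cdot\partial_x\psi_i+F_i\cdot\partial_v\psi_i
\]
is $O(\eta)$ in $C^1(K)$, because this expression vanishes for $\psi_0$ and
$F_0$. Differentiating the identity $\partial_v\psi_i(t,x,v^*)=0$ shows that
$\partial_tv^*$ and $\partial_xv^*$ are $O(\eta)$. Consequently,
\[
\dot H=(\hat V-\widehat{v^*})\cdot\partial_x\psi_i(s,X,v^*),\qquad
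\ddot H=|F_0(X)|^2+O(\eta+\sqrt c).
\]
Since $F_0\neq0$ for $|x|=R_0$, we get $\ddot H\geq1/C$ where $|H|\leq c/8$.
As $H$ is uniformly Lipschitz, only a bounded number of components of
$\{|H|<c/8\}$ meet $\{|H|\leq c/16\}$. On each of them $H$ is uniformly convex.
Hence $|\{|H|\leq a\}|\leq C\sqrt a$ for small $a$, and
\[
\int_{\{|H|\leq a\}}|\partial_x^2F_i(s,X(s))|\,ds
\leq C\int_{\{|H|\leq a\}}|H|^{\beta-1}ds\leq Ca^{\alpha}.
\]
The same estimate holds for the steady state. Together with \eqref{away} it
shows that the functions
\[
s\mapsto\mathbf 1_{[0,t_i]}(s)\,\partial_x^2F_i\big(t_i-s,X_i(t_i-s,t_i,z)\big)
\]
converge in $L^1(0,T)$, uniformly in $z\in K$. These are the only singular
coefficients in the linear differential equation for $\partial_z^2Z_i$.
Therefore $Z_i(0,t_i,\cdot)$ converges in $C^2(K)$, and so does $\psi_i(t_i)$.
The limit of the latter is $\psi_0$, which contradicts \eqref{exit}.
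\end{proof}

For small $\epsilon$ the lemma applies to mollifications $\mathring\psi_n$ of
$\psi_0\circ\Psi$. Let $f_n$ be the solution with data
$\phi_n(\mathring\psi_n)$. By \eqref{layer} these data converge to
$\fo=f_0\circ\Psi$ in $L^1$. By Lemmas~\ref{stab} and \ref{dens} the fields
converge uniformly to a field $F$ which is bounded in $C^{1,\beta}$ with
respect to $x$. Let $Z$ be its flow and $f:=\fo(Z(0,t,\cdot))$. Then
$f_n(t)\to f(t)$ in $L^1$, and $f\leq\liminf f_n$ pointwise. So $\rho$ is
bounded everywhere, and $F$ is the field of $f$. The conservation laws follow
as in Section~\ref{scons}, and Theorem~\ref{nonsym} is proven.

\subsection{Non-existence}
For Theorem~\ref{counter} we construct data such that the field of any solution
would have two characteristics through one point. For a parameter $q\geq10$ let
\[
\Gamma:=2^q,\quad\theta:=\Gamma^{-2},\quad t_j:=2^{-j},\quad
I_j:=[t_j,(1+\theta)t_j],\quad a_j:=\Gamma^3t_j^{q/2-2}.
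\]
During $I_j$ a stream of particles will exert a force of size
$a_j\sqrt{|\xi|}$ on a test particle with displacement $\xi$.

\begin{lemma}\label{ode}
Given $0<c_1\leq c_2$, the following holds for all large $q$. Let
$\Phi(t,\xi)$ be continuous near $(0,0)$ in $[0,\infty[\times\R$, and assume
that for $s\in[7/8,7/4]$,
\begin{align}\label{kick}
t_j^{2-q}\Phi(t_js,t_j^qy)=\Gamma^3\kappa_j(s,y)\,\mathbf 1_{[1,1+\theta]}(s)\,
\mathrm{sign}(y)\sqrt{|y|}+e_j(s,y),
\end{align}
where $c_1\leq\kappa_j\leq c_2$ and $\int\sup_{|y|\leq Y}|e_j|\,ds\to0$ for
every $Y$. Then $\ddot\xi=-\Phi(t,\xi)$, $\xi(0)=\dot\xi(0)=0$, has a solution
which does not vanish identically on any interval $[0,T]$.
\end{lemma}

\begin{proof}
Let $Q:=\{(y,y')\mid1/H\leq|y|\leq H,\ 0\leq y'\,\mathrm{sign}\,y\leq H\}$. We
choose $H$ large, then $q$, then $j$. Let $\xi$ be a solution and
$y(s)=t_j^{-q}\xi(t_js)$, and assume that $(y,y')(7/8)\in Q$, say with
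$y(7/8)>0$. As long as $|y|\leq\Gamma H$, the term $e_j$ changes $y'$ only by
$o(1)$. So $y(1)$ lies in $[1/H,9H/8]$ up to $o(1)$. On $[1,1+\theta]$ the
position changes by $O_H(1/\Gamma)$, and thus stays in $[1/(2H),2H]$. On this
interval the velocity changes by $-\Gamma b+o(1)$, where
$c_1/\sqrt{2H}\leq b\leq c_2\sqrt{2H}$. Hence $|y|\leq\Gamma H$ up to $s=7/4$,
and
\[
\Gamma^{-1}(y,2y')(7/4)=-(3b/4,2b)+O_H(1/\Gamma)+o(1)\in Q .
\]
The left hand side is the initial value at $s=7/8$ for the index $j-1$.

So there is an index $j_0$ such that a solution which starts in the rescaled
set $Q$ at time $7t_n/8$ passes through the corresponding sets for all
$j_0\leq j\leq n$. A subsequence of these solutions converges as $n\to\infty$.
The limit satisfies $\xi(7t_j/8)\neq0$ for all $j\geq j_0$, and
$(\xi,\dot\xi)\to0$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}~(a)]
{\em Step 1: The data.}
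Let $v_0:=\sqrt{2(E_0-U_0(0))}$, and choose $q$ large with $2q-6>3/|k|$. For
$j>J$, with $J$ large, consider in $(r,w,L)$-space
\begin{align*}
Q_j&:=\big\{\tfrac78\leq r/(v_0t_j)\leq\tfrac74,\ |w+v_0|\leq\sqrt{t_j},\
t_j^{2q+2}\leq L\leq t_j^3\big\},\\
S_j&:=Q_j\cap\{r/v_0\in I_j,\ L\leq t_j^{2q-2}\},\qquad
g_j:=a_jt_j^{-1/2}L^{-1/4}\mathbf 1_{S_j}.
\end{align*}
The boxes $Q_j$ have disjoint interiors. On $S_j$ the values $\lambda$ of $g_j$
lie in $[\Gamma^3t_j^{-2},\Gamma^3t_j^{-3}]$, and their distribution under
Lebesgue measure has a density of at most $Ct_j^{2q-2}/\lambda$. On $Q_j$ we
have $E_0-E=(v_0^2-w^2)/2+O(t_j)$. So on $Q_j\cap\{L\geq t_j^3/2\}$ the
distribution of $f_0$ has a density of at least $t_j^4\lambda^{1/k-1}/C$ for
these $\lambda$. By the choice of $q$ the second density is the larger one.

The level sets of both functions carry conditional measures without atoms.
Hence there are a set $S_j'\subset Q_j\cap\{L\geq t_j^3/2\}$ and a measure
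preserving bijection $\Sigma_j$ of $Q_j$ which exchanges $S_j$ and $S_j'$,
fixes all other points, and satisfies $f_0\circ\Sigma_j=g_j$ on $S_j$, all up
to null sets.

By the measure preserving Lusin theorem \cite[Chapter~6]{AP}, every measure
preserving bijection of a box is a limit in measure of measure preserving
homeomorphisms which fix the boundary. So we can choose such a homeomorphism
$\Psi_j$ of $Q_j$ with
$\|f_0\circ\Psi_j-f_0\circ\Sigma_j\|_{L^1(Q_j)}\leq t_j^{4q}$. We lift it to
phase space by writing $x=re_1$, $v=we_1+\sqrt L\,r^{-1}e_2$ and keeping the
orthonormal pair $(e_1,e_2)$ fixed. The lift preserves measure, commutes with
rotations, and moves points by at most $C\sqrt{t_j}$. These lifts, extended by
the identity, form the homeomorphism $\Psi$, and
$\|\Psi-\mathrm{id}\|_\infty<\epsilon$ for large $J$.

\smallskip\noindent
{\em Step 2: The field of a solution.}
Suppose that a spherically symmetric, strong Lagrangian solution with data
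$f_0\circ\Psi$ exists. On a short interval $[0,T]$ it satisfies \eqref{P}. We
claim that $\Phi(t,\xi):=F_1(t,\xi,0,0)$ satisfies \eqref{kick}, with $c_1,c_2$
depending only on $v_0$. Let $t=t_js$, $s\in[7/8,7/4]$, and $r=|x|\leq Yt_j^q$,
with $j$ large. Since $F$ is bounded,
\[
Z(0,t,x,v)=\big(x-tv+O(t^2),\,v+O(t)\big),\qquad L\leq P^2r^2 .
\]
Hence the particles in $B_r$ at time $t$ can come from $Q_i$ only if
$|i-j|\leq1$. They come neither from $S_{j\pm1}$ nor from any $S_i'$. The
$L^1$ errors from Step~1 are carried by $L\geq t_{j+1}^{2q+2}$, so they affect
the field only for $r\geq t_j^{q+1}/C$, and there by at most $Ct_j^{2q-2}$.
They can be included in $e_j$.

The particle $(x,v)$ comes from $S_j$ only if $||v|-v_0|\leq2\sqrt{t_j}$ and
$s$ is within $O(\sqrt{t_j})$ of $[1,1+\theta]$. It does come from $S_j$ if
$||v|-v_0|\leq\sqrt{t_j}/2$ and $L\geq t_j^{2q+2}$, provided $s$ lies in
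$[1,1+\theta]$ and not within $O(\sqrt{t_j})$ of the endpoints. We integrate
$g_j$ over $v$. The resulting density is at most $Ca_jr^{-1/2}$, and for the
latter $s$ and $r\geq Ct_j^{q+1}$ it is at least $a_jr^{-1/2}/C$, where $C$
depends only on $v_0$. This yields the main term in \eqref{kick}.

It remains to consider the part of the data which equals $f_0$; let $m'$ be its
mass function. For small $T$ and $r$, the particles with initial speed at most
$v_0/2$ which reach $B_r$ start where $f_0$ is bounded, so they have a bounded
density. The other particles which reach $B_r$ have total mass at most $Cr^2$
by \eqref{Dpoly}, and each of them spends a time of at most $Cr$ there. Hence
$\int_0^Tm'(t,r)\,dt\leq Cr^3$. Summing over dyadic radii we get
\[
\int_0^T\sup_{r\leq Yt_j^q}\frac{m'(t,r)}{r^2}\,dt\leq CYt_j^q .
\]
After rescaling this is $O(t_j)$, so this part also belongs to $e_j$.

By Lemma~\ref{ode} a non-trivial characteristic starts at $z=0$, in addition to
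the trivial one. This contradicts Definition~\ref{def}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}~(b)]
Here the streams touch an orbit outside the polytrope from both sides. Let $M$
be the mass of $f_0$ and $r_1:=R_0+3$. Choose $L_*>0$ such that
$5L_*/(2r^2)+U_0(r)<E_0$ on $[R_0/3,R_0/2]$, and let
\[
\Lambda_-:=[L_*,2L_*],\quad\Lambda_+:=[4L_*,5L_*],\quad d_j:=t_j^{q+1},\quad
T:=t_J .
\]
We take $q$ large with $p:=(2q+4)/(q+6)>1/|k|$, which is possible since
$k<-1/2$, and then $J$ large. The constants $C$, and those implied by
$\approx$, are independent of $q$ and $J$.

\smallskip\noindent
{\em Step 1: Streams in a given field.}
For a small $\xi_0\in]0,1[$ let ${\mathcal K}$ be the set of pairs $(M_1,\mu)$
with $M_1\in[0,M]$ and $\mu\in C([0,T]\times[-\xi_0,\xi_0])$ such that
\[
\mu(t,0)=0,\qquad0\leq\partial_\xi\mu\leq|\xi|^{-1/4},\qquad|\partial_t\mu|\leq1 .
\]
This set is convex and compact. Given such a pair, let
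$\ddot R=3L_*/R^3-M_1/R^2$, $R(0)=r_1$, $\dot R(0)=0$. If the mass inside the
radius $R(t)+\xi$ is $M_1+\mu(t,\xi)$, then $\xi=r-R(t)$ obeys
\[
\ddot\xi=b(t,\xi,L):=\frac L{(R+\xi)^3}-\frac{M_1+\mu(t,\xi)}{(R+\xi)^2}-\ddot R
=\frac{L-3L_*}{R^3}+O(|\xi|^{3/4}).
\]
We fix $\xi_0$ so that $\pm b\approx1$ for $L\in\Lambda_\pm$.

The $j$-th stream, $j>J$, consists of the solutions with $L\in\Lambda_\pm$,
$\dot\xi(t^*)=0$, and $\xi(t^*)=\pm d$, where $t^*\in I_j$ and
$d\in[d_j,2d_j]$. On $[0,T]$ they satisfy
\begin{align}\label{parab}
|\dot\xi|\approx|t-t^*|,\qquad|\xi|-d\approx(t-t^*)^2,\qquad
\int_0^T|\xi|^{-1/4}dt\leq C\sqrt T .
\end{align}
They stay away from $\xi=0$, so they are unique and depend continuously on
$(M_1,\mu)$. For fixed $t$ and $L$ the map $(t^*,d)\mapsto(\xi,\dot\xi)(t)$ is
one-to-one. As in Step~4 of Lemma~\ref{flow}, its Jacobian is
$|b(t^*,\pm d,L)|\approx1$. We define $g:=a_jd/d_j^2$ along these solutions,
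and $g:=0$ off the streams.

\smallskip\noindent
{\em Step 2: Self-consistency.}
Fix $t$, $L$, and $\xi$, say $\xi>0$. We claim that the velocities $u=\dot\xi$
which occur there in the $j$-th stream form a set of measure at most
$Cd_j^{3/4}\xi^{-1/4}$. The set is empty for $\xi<d_j$, and for $\xi\leq4d_j$
it lies in $|u|\leq C\sqrt{d_j}$. For $\xi\geq4d_j$ we have
$|u|\geq\sqrt\xi/C$. Consider two such solutions with velocities $0<u<u'$;
negative velocities are treated alike. Since
$|\partial_\xi b|\leq C|\xi|^{-1/4}$, \eqref{parab} shows that at any time
$s<t$ their difference is at least $(u'-u)(t-s)/2$. At the turning time $t^*$
of the first solution the difference is at most $d_j$. Hence
$(u'-u)u\leq Cd_j$, and the claim follows.

Now let
\[
\bar\mu(t,\xi):=4\pi^2\int_0^\xi\!\iint g\,du\,dL\,d\xi',\qquad
\bar M_1:=M-\bar\mu(0,\xi_0).
\]
By the claim,
\[
0\leq\partial_\xi\bar\mu\leq C\sum_{j>J}a_jd_j^{-1/4}|\xi|^{-1/4}
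=C\Gamma^3\sum_{j>J}t_j^{(q-9)/4}|\xi|^{-1/4}.
\]
The continuity equation and \eqref{parab} give
$|\partial_t\bar\mu|\leq C\sqrt{|\xi|}\,\partial_\xi\bar\mu$. So for large $J$
the map $(M_1,\mu)\mapsto(\bar M_1,\bar\mu)$ sends ${\mathcal K}$ into itself.
It is continuous by Step~1, and by Schauder's theorem it has a fixed point,
which we use from now on.

\smallskip\noindent
{\em Step 3: The data.}
Let $\mathring g(r,w,L):=g(0,r-r_1,w,L)$. For fixed $L$, the values $\lambda$
of $\mathring g$ on the $j$-th stream lie in $[a_j/d_j,2a_j/d_j]$, and their
distribution has a density of at most $Ct_jd_j/\lambda$. Since
$a_j/d_j=\Gamma^3t_j^{-q/2-3}$ and $t_jd_j=t_j^{q+2}$, this is at most
$C_q\lambda^{-p-1}$. For $f_0$ the corresponding density is
\[
\frac{\lambda^{1/k-1}}{|k|}\oint\frac{dr}{|w|}\geq\frac1C\,\lambda^{1/k-1}
\]
if $L\leq5L_*$ and $\lambda$ is large; the integral extends over the level
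curve $f_0=\lambda$. For large $J$ this is the larger density. By cutting each
level curve at a suitable radius we find a set $S$ such that
$f_0\mathbf 1_S$ and $\mathring g$ have the same distribution for each $L$.
Then $\fo:=f_0-f_0\mathbf 1_S+\mathring g$ is an $L$-rearrangement of $f_0$,
and $\|\fo-f_0\|_1=2\|\mathring g\|_1<\epsilon$ for large $J$.

\smallskip\noindent
{\em Step 4: The field of a solution.}
Suppose that a spherically symmetric, strong Lagrangian solution $\tilde f$
with data $\fo$ exists. On a short interval $[0,T']$ the remainder of the
polytrope stays in $r<R_0+1$, and the streams stay in $|r-R(t)|\leq\xi_0/2$.
For a stream particle let $\tilde\xi(t)$ be the value of $r-R(t)$ in this
solution and $\xi(t)$ the one from Step~1. Let $\delta$ be the supremum of
$|\tilde\xi-\xi|$ over all stream particles and $t\leq T'$. The mass function
satisfies
\[
\mu(t,\xi-\delta)\leq\tilde m(t,R+\xi)-M_1\leq\mu(t,\xi+\delta).
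\]
Therefore
\[
|\ddot{\tilde\xi}-\ddot\xi|\leq C\delta+C\int_{\xi-2\delta}^{\xi+2\delta}|y|^{-1/4}dy
\leq C\delta|\xi|^{-1/4}\leq C\delta|t-t^*|^{-1/2},
\]
and $\delta\leq CT'^{3/2}\delta$. So $\delta=0$ for small $T'$, and
$\tilde m=M_1+\mu$ near the orbit $R$.

Particles with $L=3L_*$ thus obey $\ddot\xi=-\Phi(t,\xi)$, where
$\Phi=\mu/(R+\xi)^2+O(|\xi|)$, and $\xi\equiv0$ is a solution. Let $t=t_js$ and
$\xi=t_j^qy$ as in \eqref{kick}. By \eqref{parab} a stream particle lies
between $0$ and $\xi$ only if $|t-t^*|\leq C\sqrt{|\xi|}=o(t_j)$. Hence only
the $j$-th stream contributes to $\mu$, and only if $s$ is within $o(1)$ of
$[1,1+\theta]$; moreover, $|\mu|\leq Ca_j\sqrt{|\xi|}$. Conversely, if
$|\xi|\geq4d_j$, every particle of this stream on the side of $\xi$ with
$|t-t^*|\leq\sqrt{|\xi|}/C$ lies between $0$ and $\xi$. So
$|\mu|\geq a_j\sqrt{|\xi|}/C$ for $t\in I_j$ and $|y|\geq4t_j$. This proves
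\eqref{kick}, and Lemma~\ref{ode} again contradicts the uniqueness of
characteristics.
\end{proof}

\subsection{Further solution properties and remarks}
\begin{itemize}
\item[(a)] If $\fo$ is bounded for small $L$, then \eqref{H} just says that
$\fo$ belongs to weak $L^2(\R^6)$, and $N(\fo)<\infty$ holds as soon as
$\fo\in L^p$ for some $p>2$. For example, a compactly supported cut-off of
$||x|-1|^{-1/2}$ satisfies \eqref{H}, and its spatial density is not in $L^2$.
\item[(b)] In Theorem~\ref{nonsym} the map $\Psi$ need not preserve measure.
The field is bounded in $C^{1,\beta}$ with $\beta>1/2$, so the flow is $C^1$.
\item[(c)] The lifespan in Theorem~\ref{nonsym} tends to infinity as $\Psi$
approaches the identity. We have not shown that these solutions are global for
fixed $\Psi$. For $k<-1/2$ this remains open even in spherical symmetry.
\item[(d)] Theorem~\ref{counter} excludes a pointwise defined flow; it makes no
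claim about the uniqueness of weak solutions. We do not know whether the
rearrangement in its part (b) can be induced by a homeomorphism which
preserves $L$.
\end{itemize}

\end{document}
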